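\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lb}{\overline{L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
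\DeclareMathOperator{\grade}{grade}

\begin{document}

\title{Singularities of Cartwright--Sturmfels Hilbert schemes in fixed Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every multiplicity-free subvariety of a product of three projective spaces is a smooth point of its multigraded Hilbert scheme, and that this fails for four factors. We also show that Cartwright--Sturmfels Hilbert schemes, which are smooth in Picard rank two, can be non-reduced in rank three and satisfy Murphy's law in rank four. This answers two questions of Ramkumar and Sammartano in every Picard rank. In rank eleven, Murphy's law holds even at prime ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field, and let $S$ be the $\Z^r$-graded coordinate ring of $\PP^{n_1}\times\dots\times\PP^{n_r}$. The homogeneous ideals of $S$ with a given Hilbert function form a projective scheme, the multigraded Hilbert scheme of Haiman and Sturmfels \cite{HS}. For some Hilbert functions, all of these ideals are radical. Cartwright and Sturmfels proved this for the Hilbert function of the diagonal \cite{CS}, and Conca, De Negri and Gorla built a general theory around the phenomenon \cite{CDG15,CDG18}. The following terminology is due to Ramkumar and Sammartano \cite{RS}.

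\begin{definition}
A multigraded Hilbert scheme of $S$ is \textbf{Cartwright--Sturmfels} if each of its points is a radical ideal. We call $r$ its \textbf{Picard rank}.
\end{definition}

The prime ideals on these schemes define the multiplicity-free varieties, which are arithmetically normal and Cohen--Macaulay by a theorem of Brion \cite{Brion}. They include closures of linear spaces \cite{AB} and the multiview varieties of computer vision \cite{AST,Li}.

Ramkumar and Sammartano proved that Cartwright--Sturmfels Hilbert schemes are smooth and irreducible when $r\le2$. For $r=3$ they can be singular and reducible \cite{CS}. Still, Ramkumar and Sammartano expected the whole class to be among the well-behaved moduli spaces, in the sense of Vakil \cite{Vakil}. They asked whether these schemes are always reduced, and whether prime ideals are always smooth points \cite[Questions 7.1 and 7.4]{RS}. We answer both questions for every $r$. For prime ideals, their theorem survives for exactly one more rank.

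\begin{thm}\label{ThmPrime}
On a Cartwright--Sturmfels Hilbert scheme of Picard rank $r\le 3$, all prime ideals are smooth points, and they lie on a single irreducible component. For every $r\ge4$, some prime ideal is a singular point of a Cartwright--Sturmfels Hilbert scheme of rank $r$.
\end{thm}

A \emph{singularity type} is a class of pointed schemes of finite type over $\Z$, under the equivalence generated by smooth morphisms. A collection of schemes satisfies \emph{Murphy's law} if it exhibits every singularity type \cite{Vakil}. Cartwright--Sturmfels Hilbert schemes are defined over $\Z$, so this notion applies to them.

\begin{thm}\label{ThmMurphy}
For every $r\ge3$ and every $\kk$, there is a non-reduced Cartwright--Sturmfels Hilbert scheme of Picard rank $r$. For each fixed $r\ge4$, the Cartwright--Sturmfels Hilbert schemes of rank $r$ satisfy Murphy's law.
\end{thm}

\begin{thm}\label{ThmPrimeMurphy}
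For each fixed $r\ge 11$, every singularity type occurs at a geometrically prime ideal on a Cartwright--Sturmfels Hilbert scheme of rank $r$.
\end{thm}

For instance, in rank four there are generically non-reduced components, and in each positive characteristic there are components that do not lift to characteristic zero. The ranks in Theorem \ref{ThmPrime} and in the first assertion of Theorem \ref{ThmMurphy} are optimal. We do not know whether the two ranks for Murphy's law are.

Besides \cite{CS,RS}, the earlier results closest to Theorem \ref{ThmPrime} concern multiview varieties, for cameras $\PP^3\dashrightarrow\PP^2$ \cite{AST,LVM} or for general cameras \cite{IMU}. Our theorem covers every multiplicity-free variety in three factors. We degenerate such a variety to the closure of one of its tangent spaces, and there we integrate all first-order deformations in a single family.

Theorems \ref{ThmMurphy} and \ref{ThmPrimeMurphy} start from Mn\"ev--Sturmfels universality, as do \cite{Vakil} and the result of \cite{Sch} on torus-fixed loci of Quot schemes. The difficulty is to encode arbitrarily many incidences with a fixed number of factors. For Theorem \ref{ThmMurphy}, we record a configuration of points and lines in one trilinear form, and we test its incidences one at a time along a flag in the fourth factor. The paper ends with some open questions.

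\section{Cartwright--Sturmfels ideals and multiview varieties}

In this section we fix notation and state the known results that we use.

\begin{notation}[Cones]
Let $V=V_1\times\dots\times V_r$ be a product of vector spaces, $S=\kk[V]$, and $G=\prod\GL(V_i)$. A \textbf{cone} is a non-empty closed subscheme $X\subseteq V$ whose ideal $I(X)$ is $\Z^r$-homogeneous. We write $\kk[X]=S/I(X)$, and $\cH(X)$ for the multigraded Hilbert scheme containing $X$. We call $X$ Cartwright--Sturmfels if $\cH(X)$ is. A \textbf{box} is a product of subspaces of the $V_i$. It is \textbf{standard} if these subspaces belong to fixed complete flags.

We identify a subvariety $X\subseteq\prod\PP^{n_i}$ with its cone. For $J\subseteq\{1,\dots,r\}$, let $X_J$ be its projection to $\prod_{i\in J}\PP^{n_i}$. For $d\in\mathbb N^r$ with $\sum d_i=\dim X$, let $\deg_dX$ be its intersection number with a product of linear spaces of codimensions $d_i$. The variety is \textbf{multiplicity-free} if all these numbers are at most $1$.
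\end{notation}

\begin{definition}
Let $\iota_i\colon V_i^*\to W$ be injective linear maps with non-zero images $F_i$. The \textbf{multiview variety} $X(F_1,\dots,F_r)$ is defined by the kernel of
\begin{equation}\label{EqMultiview}
S\longrightarrow\Sym(W)[\lambda_1,\dots,\lambda_r],\qquad x\longmapsto\lambda_i\,\iota_i(x)\quad(x\in V_i^*).
\end{equation}
\end{definition}

\begin{prop}\label{PropKnown}
The following statements hold.
\begin{enumerate}
\item A cone $X$ is Cartwright--Sturmfels if and only if it has the Hilbert function of a union $X^\circ$ of standard boxes. In this case $I(X^\circ)$ is the generic initial ideal of $I(X)$. In particular, $X\mapsto X^\circ$ preserves inclusions.
\item A subvariety of $\prod\PP^{n_i}$ is Cartwright--Sturmfels if and only if it is multiplicity-free. In this case $\kk[X]$ is Cohen--Macaulay, and the numbers $\deg_dX$ determine its Hilbert function.
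\item For a subvariety $X$, we have $\deg_dX>0$ if and only if $\sum_{i\in J}d_i\le\dim X_J$ for all $J$.
\item A multiview variety is multiplicity-free, and its Hilbert function depends only on the numbers $\dim\sum_{i\in J}F_i$.
\item If $\bigcap F_i\neq0$, the ideal of $X(F_1,\dots,F_r)$ is generated by the determinants of the $|J|\times|J|$ matrices whose rows lie in $\ker(\bigoplus_{i\in J}V_i^*\to W)$, where $J$ runs over the non-empty subsets.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) see \cite[Theorem 3.5]{CDG15} and \cite[Proposition 4.2]{RS}. Part (2) is Brion's theorem, in the form given in \cite[Section 1]{CDG18}. Part (3) is \cite[Theorem A]{CCLMZ}. Part (4) follows from the main theorem of \cite{Li} and (2). In (5) the variety is the closure of a linear space, and its ideal is computed in \cite[Section 3]{CDG18}; see also \cite{Li}.
\end{proof}

By (2) and (3), the numbers $\dim X_J$ determine the Hilbert function of a multiplicity-free variety. By (1), the Cartwright--Sturmfels property of a Hilbert function is independent of $\kk$.

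\begin{remark}[Families]\label{RemFamilies}
Throughout, $A$ is an Artin local ring with residue field $\kk$, not necessarily a $\kk$-algebra. A \textbf{deformation} $X_A$ of a cone $X$ is an $A$-flat cone over $A$ with special fiber $X$. We use the following standard facts.
\begin{enumerate}
\item A map of flat $A$-modules that is injective modulo $\mathfrak m_A$ is injective with flat cokernel. An inclusion between two deformations of $X$ is an equality. Generators of $I(X)$ lift to generators of $I(X_A)$.
\item If $X=Y\times Z$ for a partition of the $r$ factors, then $X_A=Y_A\times Z_A$. Indeed, the graded pieces of $I(X_A)$ supported on either set of factors define deformations $Y_A$ and $Z_A$, and (1) applies. Likewise $\cH(X\times V_{r+1})=\cH(X)$, so each example in rank $r$ gives examples in all higher ranks.
\item Over a reduced base, a map of vector bundles of constant rank has locally free cokernel. So a reduced family of homomorphisms such as \eqref{EqMultiview}, whose kernels have constant Hilbert function, defines a morphism to the Hilbert scheme.
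\item Smoothness of a morphism of finite type $\Z$-schemes at a $\kk$-valued point can be checked by the lifting criterion for surjections $A\to A'$.
\end{enumerate}
\end{remark}

Choose an affine chart $\Af^{n_i}\subseteq\PP^{n_i}$ in each factor. The closure $\Lb$ of a linear subspace $L\subseteq\prod\Af^{n_i}$ is a multiview variety inside a product of linear subspaces, so it is multiplicity-free. The next lemma uses a dilation; a similar argument appears in \cite{CSW}.

\begin{lemma}\label{LemDegeneration}
Let $X$ be a multiplicity-free variety. Choose the charts centered at a general point $p\in X$, and let $L=T_pX$. Then $\Lb$ lies in the closure of the $G$-orbit of $X$ in $\cH(X)$.
\end{lemma}

\begin{proof}
If $\deg_dX=1$, some product of linear spaces of codimensions $d_i$ meets $X$ transversally at a smooth point. Hence, for general $p$, the space $L$ surjects onto a product of quotients of the $\Af^{n_i}$ of dimensions $d_i$. Thus $\sum_{i\in J}d_i\le\dim L_J$ for all $J$. Also $\dim L_J\le\dim X_J$, because $p$ is general. By Proposition \ref{PropKnown}(2,3), $X$ and $\Lb$ have the same Hilbert function. The limit in $\cH(X)$ of the dilations of $X$ about $p$ contains the tangent cone $L$. It therefore equals $\Lb$.
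\end{proof}

\section{Tangent space}\label{SecTangent}

In this section $r=3$. We bound the tangent space of the Hilbert scheme at $\Lb$, assuming that $I(\Lb)$ contains no linear forms.

\begin{notation}[Three subspaces]\label{NotThree}
Let $E=L^*$, so that the affine space $L$ has coordinate ring $\Sym E$. By our assumption, the linear functions on $\Af^{n_i}$ embed as a subspace $U_i\subseteq E$, and $E=U_1+U_2+U_3$. Put $W=\kk\oplus E\subseteq\Sym E$ and $F_i=\kk\oplus U_i$. Then $\Lb=X(F_1,F_2,F_3)$. Let
$$K=\{\kappa=(\kappa_1,\kappa_2,\kappa_3)\in U_1\oplus U_2\oplus U_3:\kappa_1+\kappa_2+\kappa_3=0\}.$$
Let $K_{ij}\simeq U_i\cap U_j$ be the subspace of $K$ supported in positions $i,j$. Put $w_3=\dim K/K_{12}$, and define $w_1,w_2$ similarly.

By the classification of triples of subspaces, $(E;U_1,U_2,U_3)$ is a direct sum of:
\begin{itemize}
\item lines contained in exactly one $U_i$;
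\item $n_{ij}$ lines contained in exactly $U_i$ and $U_j$, for each pair $i<j$;
\item $m$ lines contained in all three, with sum $M=U_1\cap U_2\cap U_3$;
\item $q$ planes $\langle s,t\rangle$, meeting $U_1,U_2,U_3$ in $\langle s\rangle,\langle t\rangle,\langle s+t\rangle$.
\end{itemize}
Therefore
\begin{equation}\label{EqDims}
\dim K_{ij}=n_{ij}+m,\qquad \dim K=\sum n_{ij}+2m+q,\qquad w_3=n_{13}+n_{23}+m+q.
\end{equation}
The summands not in $M$ give decompositions $E=M\oplus E'$ and $U_i=M\oplus U_i'$.
\end{notation}

The tangent space at $\Lb$ is $\Hom_S(I(\Lb),\kk[\Lb])_0$, by \cite[Proposition 1.6]{HS}. The ideal of $L$ in the affine chart is generated by the linear forms in $K$. After dehomogenizing, a tangent vector is thus determined by a linear map
$$\varphi\colon K\longrightarrow\Sym E .$$
We write $\varphi_e$ for its component in $\Sym^eE$. Products of subspaces are taken in $\Sym E$.

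\begin{lemma}\label{LemConstraints}
Let $\varphi$ be a tangent vector, let $\kappa,\kappa',\kappa''\in K$, and let $1\le i\le 3$. The elements
$$\text{\rm(a)}\ \ \varphi(\kappa),\qquad
\text{\rm(b)}\ \ \kappa_i\varphi(\kappa')-\kappa_i'\varphi(\kappa),\qquad
\text{\rm(c)}\ \ \det\begin{pmatrix}\kappa_1&\kappa_2&\varphi(\kappa)\\ \kappa'_1&\kappa'_2&\varphi(\kappa')\\ \kappa''_1&\kappa''_2&\varphi(\kappa'')\end{pmatrix}$$
lie in $F_1F_2F_3$. If $\kappa,\kappa'\in K_{ij}$, then {\rm(a)} and {\rm(b)} lie in $F_iF_j$.
\end{lemma}

\begin{proof}
Regard $\kappa_i$ as a linear function on $\Af^{n_i}$, and replace $\varphi(\kappa)$ by the equation $\kappa_1+\kappa_2+\kappa_3$ of $L$. Each expression becomes a polynomial that vanishes on $L$ and has degree at most one in each group of variables. It homogenizes to an element of $I(\Lb)$ of degree $(1,1,1)$. Its image under the tangent vector therefore lies in $\kk[\Lb]_{(1,1,1)}=F_1F_2F_3$. For the last assertion, only the groups $i$ and $j$ occur.
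\end{proof}

\begin{lemma}\label{LemCubic}
If $\dim K\ge2$, then $\varphi=\varphi_0+\varphi_1+\varphi_2$.
\end{lemma}

\begin{proof}
By (a), $\varphi_e=0$ for $e>3$, and $\varphi_3$ vanishes on each $K_{ij}$. Suppose $\varphi_3(\kappa)\ne0$. Then all $\kappa_i$ are non-zero. Choose $\kappa'\notin\kk\kappa$. The quartic part of (b) vanishes, so $\kappa_i'/\kappa_i=\varphi_3(\kappa')/\varphi_3(\kappa)$ for all $i$. This rational function is not constant, so its three denominators $\kappa_i$ are proportional. They then lie in $M$. This gives $\kappa\in K_{13}+K_{23}$ and $\varphi_3(\kappa)=0$, a contradiction.
\end{proof}

Suppose that a flat family of multiview varieties moves the inclusions $F_i\subseteq W$, to first order, by maps $\theta_i\colon F_i\to W$. Differentiating $\sum_i(\kappa_i+\epsilon\theta_i(\kappa_i))/(1+\epsilon\theta_i(1))$ shows that its tangent vector is, up to a sign that we ignore,
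\begin{equation}\label{EqTheta}
\varphi(\kappa)=\sum_i\big(\theta_i(\kappa_i)-\kappa_i\,\theta_i(1)\big).
\end{equation}
The vectors with $\theta_i\in\End(F_i)$ come from the action of $G$. We call them \textbf{trivial}.

\begin{prop}[All $w_i$ at least two]\label{PropWide}
Assume $\dim K\ge3$ and $w_1,w_2,w_3\ge2$. Let $\Theta$ be the vector space of triples $\theta_i\colon F_i\to E'$ such that $\theta_i(U_i')=0$ and
$$(\theta_i-\theta_j)(\kk\oplus M)\subseteq U_i'+U_j'\quad\text{whenever }K_{ij}\ne0 .$$
Modulo trivial vectors, every tangent vector is given by \eqref{EqTheta} for some $\theta\in\Theta$.
\end{prop}

\begin{proof}
We first show that $\varphi_2(\kappa)=\alpha\kappa_1+\beta\kappa_2$ for some $\alpha,\beta\in E$. Consider the two-column matrix with rows $(\kappa_1,\kappa_2)$, where $\kappa$ runs over a basis of $K$. Let $\Delta\subseteq L$ be the locus where it has rank less than two. By (c), appending the column $\varphi_2(\kappa)$ gives a matrix of rank at most two. If $\Delta$ has codimension at least two, this yields coefficients $\alpha,\beta$ that are regular off $\Delta$. They are then polynomials, homogeneous of degree one.

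At a point of $\Delta$ there are scalars $c_1,c_2,c_3$, not all equal, such that $\sum c_i\kappa_i$ vanishes for every $\kappa$. If $c_1=c_2$, then all $\kappa_3$ vanish, a condition of codimension $w_3\ge2$. The other coincidences are symmetric. If the $c_i$ are distinct, then the $\nu=m+\sum n_{ij}$ basis vectors lying in two or more $U_i$ vanish, and the $q\times2$ matrix with rows $(s,t)$ has rank at most one. This has codimension $\nu+\max(q-1,0)$. Since $\dim K=\nu+m+q\ge3$, this codimension is at least two unless $\nu=m=q=1$.

In that case $K$ has the basis $(u,0,-u)$, $(0,u,-u)$, $(s,t,-s-t)$. Let $f,g,h$ be the values of $\varphi_2$ on it. Condition (c) reads $uh=sf+tg$, so $f\equiv t\ell\pmod u$ for some $\ell\in E$. By (a), $f\in U_1U_3$. The prime ideals $(U_1)$ and $(U_3)$ contain $u$ and $f$ but not $t$. Hence $\ell\in U_1\cap U_3=\kk u$. So $u$ divides $f$, and then also $g$, and we take $\alpha=f/u$ and $\beta=g/u$.

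Now set $\theta_1(1)=-\alpha$, $\theta_2(1)=-\beta$ and $\theta_3(1)=0$. If $0\ne u\in U_i\cap U_j$, then (a) gives $u\,(\theta_i(1)-\theta_j(1))\in U_iU_j$. Thus $\theta_i(1)-\theta_j(1)\in U_i+U_j$.

The map $\psi=\varphi_0+\varphi_1$ sends $K$ to $F_1+F_2+F_3$ and $K_{ij}$ to $F_i+F_j$. Each summand of $E'$ carries at most one relation $\kappa$, up to scalars. So we can choose maps $\theta_i\colon U'_i\to F_i$ with $\psi(\kappa)=\sum\theta_i(\kappa_i)$ for these relations. For $u\in M$, put
$$\theta_1(u)=\psi(u,0,-u),\qquad\theta_2(u)=\psi(0,u,-u),\qquad\theta_3(u)=0.$$
Then \eqref{EqTheta} holds on all of $K$, and $(\theta_i-\theta_j)(\kk\oplus M)\subseteq F_i+F_j$ whenever $K_{ij}\neq0$. Finally, replace $\theta_i$ by zero on $U'_i$ and by its $E'$-component on $\kk\oplus M$. This changes $\varphi$ by a trivial vector and produces an element of $\Theta$.
\end{proof}

If $w_3=1$, exactly one of $n_{13},n_{23},m,q$ is non-zero, by \eqref{EqDims}. In these four cases, respectively, we set
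$$F=F_1,\qquad F=F_2,\qquad F=F_1\cap F_2,\qquad F=F_1+F_2.$$

\begin{prop}[Some $w_i$ at most one]\label{PropNarrow}
Assume $\dim K\ge3$ and $w_3\le1$. Modulo trivial vectors, every tangent vector $\varphi$ vanishes on $K_{12}$. If $w_3=1$ and $\varphi(K_{12})=0$, then $\varphi(K)\subseteq FF_3$.
\end{prop}

\begin{proof}
Identify $u\in U_1\cap U_2$ with $(u,-u,0)\in K_{12}$. This space has dimension at least two, and (b) gives $u\varphi_2(u')=u'\varphi_2(u)$. Thus $\varphi_2(u)=u\ell$ for a fixed $\ell\in E$. By (a), $\ell\in U_1+U_2$ and $(\varphi_0+\varphi_1)(u)\in F_1+F_2$. By \eqref{EqTheta}, $\varphi$ agrees with a trivial vector on $K_{12}$.

Now let $w_3=1$ and $\varphi(K_{12})=0$. If $K_{i3}\ne0$, then $K=K_{12}\oplus K_{i3}$, so $\varphi(K)\subseteq F_iF_3$. This settles the first two cases. In the third case the $F_i$ are spanned by subsets of one basis, and comparing monomials gives $F_1F_3\cap F_2F_3=(F_1\cap F_2)F_3$.

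In the fourth case, $FF_3$ contains $\kk\oplus E$, so we need only consider $g=\varphi_2(\kappa)$. Take $0\ne u\in U_1\cap U_2$. Then $u\notin U_3$, and (b) gives $ug\in U_1U_2U_3$. Hence $g\in U_3E$. Write $E=(U_1+U_2)\oplus N$ with $N\subseteq U_3$, so that $U_3E=U_3(U_1+U_2)\oplus\Sym^2N$. By (a), $g$ has no component in $\Sym^2N$. Thus $g\in FF_3$.
\end{proof}

\section{Prime ideals and proof of Theorem \ref{ThmPrime}}

In this section we integrate the tangent vectors found above, and then construct a singular prime point in rank four.

\begin{prop}\label{PropSmooth}
In the setting of Section \ref{SecTangent}, $\Lb$ is a smooth point of $\cH=\cH(\Lb)$.
\end{prop}

\begin{proof}
If $\dim K\le2$, then $\kk[\Lb]$ is Cohen--Macaulay of codimension at most two. Its deformations are obtained by lifting the equation, or the entries of a homogeneous Hilbert--Burch matrix, so they are unobstructed \cite[Section 8]{Har}.

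Let $\dim K\ge3$. It suffices to find a morphism from a smooth variety to $\cH$ that is surjective on tangent spaces at a point over $\Lb$. Indeed, minimal generators of the maximal ideal of $\widehat{\mathcal O}_{\cH,\Lb}$ then pull back to part of a regular system of parameters, so they satisfy no relation. Using the action of $G$, we only need surjectivity modulo trivial vectors. Up to permuting the factors, there are three cases.

\emph{Case 1: all $w_i\ge2$.} For $\theta\in\Theta$, let $X_\theta$ be the multiview variety of the embeddings $1+\theta_i\colon F_i\to W$. If $K_{ij}\ne0$, the definition of $\Theta$ shows that $(1+\theta_i)F_i+(1+\theta_j)F_j$ has the same dimension as $F_i+F_j$. If $K_{ij}=0$, then $\dim L_{\{i,j\}}=n_i+n_j$. It follows that $\dim(X_\theta)_J\le\dim L_J$ for every $J$. Equality holds near $\theta=0$, by semicontinuity of the rank of the differential of the parametrization. So the multiplicity-free varieties $X_\theta$ have constant Hilbert function near $0$. They define a morphism to $\cH$, and Proposition \ref{PropWide} gives the surjectivity.

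\emph{Case 2: $w_3=0$.} Every tangent vector is trivial, by Proposition \ref{PropNarrow}.

\emph{Case 3: $w_3=1$.} Choose $\kappa\in K\setminus K_{12}$. Then $0\neq\kappa_3\in F\cap F_3$, and $L$ is the hyperplane of $L_{\{1,2\}}\times\Af^{n_3}$ defined by
$$f_0=1\otimes\kappa_3-\kappa_3\otimes1\in F\otimes F_3.$$
A tensor $f\in F\otimes F_3$ near $f_0$ has rank at least two. It therefore defines an irreducible hypersurface in $L_{\{1,2\}}\times\Af^{n_3}$ that dominates both factors. Let $X_f$ be its closure in $\prod\PP^{n_i}$.

We claim that $X_f$ is multiplicity-free. Its intersections with general linear spaces can be computed in the affine chart. If $\deg_dX_f\ne0$, then either $d_3=n_3$ or $d_1+d_2=\dim L_{\{1,2\}}$. So the linear conditions cut one of the two factors down to at most one reduced point. The remaining equations, including $f$, are affine-linear on the other factor. This proves the claim.

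If $K_{i3}\neq0$, then $f\in F_i\otimes F_3$ is an equation for $(X_f)_{\{i,3\}}$, while $\dim L_{\{i,3\}}=n_i+n_3-1$. As in Case 1, we get $\dim(X_f)_J\le\dim L_J$ for all $J$, with equality near $f_0$. The ideal of $X_f$ is the kernel of the natural map
$$S\longrightarrow\big((\Sym(F_1+F_2)\otimes\Sym F_3)/(f)\big)[\lambda_1,\lambda_2,\lambda_3],$$
so the $X_f$ define a morphism to $\cH$ near $f_0$. The tangent vector in the direction $g\in F\otimes F_3$ vanishes on $K_{12}$ and sends $\kappa$ to the image of $g$ in $FF_3$. Proposition \ref{PropNarrow} completes the proof.
\end{proof}

The next lemma holds in any rank. For related statements under other hypotheses, see \cite{LVM,IMU}.

\begin{lemma}\label{LemRigid}
Let $X=X(F_1,\dots,F_r)$, where $\sum F_i=W$ and all $F_i$ contain a subspace $M$ of dimension $3$. For every deformation $X_A$, there are a free $A$-module $W_A$ lifting $W$ and lifts $\iota_{i,A}$ of the $\iota_i$ such that $I(X_A)$ is the kernel of the corresponding map \eqref{EqMultiview}. These data are unique up to isomorphism and rescaling of the $\iota_{i,A}$.
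\end{lemma}

\begin{proof}
Let $\Omega\subseteq\operatorname{Proj}\Sym W$ be the complement of the zero locus of $M$. For $0\ne w\in M$, the chart $w\ne0$ maps isomorphically to the chart of $X$ where $w\neq 0$ in every factor. Thus $\Omega$ is an open subset of the projective variety $X$. Since we removed a locus of codimension three, $H^0(\Omega,\mathcal O(d))=\Sym^dW$ and $H^1(\Omega,\mathcal O(d))=0$ for $d\ge0$.

Let $\Omega_A$ be the induced deformation of $\Omega$. The $r$ hyperplane bundles on $\Omega_A$ all lift $\mathcal O(1)$. By the case $d=0$, they are isomorphic to one bundle $\mathcal L$, uniquely up to scalars. By the case $d=1$, the module $W_A=H^0(\Omega_A,\mathcal L)$ is free and lifts $W$. Similarly $H^0(\Omega_A,\mathcal L^d)=\Sym^dW_A$. Restriction of sections defines the $\iota_{i,A}$, and a map from the coordinate ring of $X_A$ to $\Sym(W_A)[\lambda]$. This map is injective by Remark \ref{RemFamilies}(1).

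Any other such data give a morphism from the corresponding open subset of $\operatorname{Proj}\Sym W_A$ to $\Omega_A$. It is an isomorphism on special fibers, hence an isomorphism. This proves uniqueness.
\end{proof}

\begin{example}\label{ExFour}
Choose vectors $p_1,\dots,p_4$ in $\kk^3$, any three independent, and vectors $v_1,\dots,v_4$ in $\kk^2$, any two independent. Put
$$E=\kk^3\oplus\kk^2,\qquad U_i=\kk p_i\oplus\kk v_i,\qquad W=M\oplus E,\qquad F_i=M\oplus U_i,$$
with $\dim M=3$. Then $X=X(F_1,\dots,F_4)$ is a multiplicity-free sevenfold in $(\PP^4)^4$.
\end{example}

\begin{prop}\label{PropFour}
The completed local ring $\mathcal O$ of $\cH(X)$ at the point of Example \ref{ExFour} has more than one minimal prime.
\end{prop}

\begin{proof}
A nearby quadruple of subspaces $F_i\subseteq W$ is given by planes $U_i\subseteq E$ and maps $\theta_i\colon M\to E/U_i$, through $F_i=\{w+e: e\equiv\theta_i(w)\bmod U_i\}$. Any three of the $F_i$ span $W$. Each $U_i+U_j$ is a hyperplane of $E$; let $h_{ij}$ be its equation. Define
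$$\delta\colon\bigoplus_i E/U_i\longrightarrow\kk^6,\qquad(e_i)\longmapsto\big(h_{ij}(e_i-e_j)\big)_{i<j}.$$
All six intersections $F_i\cap F_j$ have dimension three if and only if $\delta\theta=0$. By Proposition \ref{PropKnown}(4), such quadruples give points of $\cH(X)$.

Over any field, a quadruple with $\delta\theta=0$ satisfies one of the following conditions:
\begin{itemize}
\item[(i)] for some $i$, the equations of the three hyperplanes $F_i+F_j$, $j\ne i$, are dependent;
\item[(ii)] $\dim (F_1\cap\dots\cap F_4)\ge2$.
\end{itemize}
Indeed, restriction identifies the annihilator of $F_i$ in $W^*$ with that of $U_i$ in $E^*$. If (i) fails, the three forms $h_{ij}$ are thus independent for each $i$, and $\delta$ is surjective. Its kernel has dimension $12-6=6$ and contains the diagonal copy of $E$. So the kernel of $\theta\colon M\to(\ker\delta)/E$ has dimension at least two. This kernel is isomorphic to $\bigcap F_i$.

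Apply Lemma \ref{LemRigid} to the Artin quotients of $\mathcal O$ and pass to the limit. We obtain a quadruple over $\mathcal O$. In each degree, the universal coordinate ring is a direct summand of the target of \eqref{EqMultiview}. Hence the kernel $\bigwedge^2(F_i\cap F_j)$ of $F_i\otimes F_j\to\Sym^2W$ has dimension three at every point of $\Spec\mathcal O$. So $\delta\theta=0$ at every point, and the closed sets defined by (i) and (ii) cover $\Spec\mathcal O$.

It remains to show that neither set is everything. By the uniqueness in Lemma \ref{LemRigid}, it suffices to give, for each condition, a curve of quadruples through the original one along which $\delta\theta=0$ and the condition generically fails. For (i), keep $\theta=0$ and move the $U_i$ to four general planes. For (ii), keep the $U_i$ fixed. Then $\ker\delta$ contains $\bigoplus\kk^2/\kk v_i$, whose image in $(\ker\delta)/E$ has dimension two. Take the multiples of a map $\theta\colon M\to\ker\delta$ of rank two modulo $E$. For the non-zero multiples, $\dim\bigcap F_i=1$.
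\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPrime}]
For $r\ge4$, use Proposition \ref{PropFour} and Remark \ref{RemFamilies}(2).

Let $r\le3$. Recording the linear forms in an ideal makes the Hilbert scheme a locally trivial fibration over a product of Grassmannians. Its fiber is a Cartwright--Sturmfels Hilbert scheme in fewer variables; compare \cite[Proposition 3.6]{RS}. So we may assume that the ideals contain no linear forms. After dropping zero factors and adding copies of $\PP^0$, we may also assume that $r=3$ and that all $V_i\neq0$. A prime point is then a multiplicity-free variety $X$. The smooth locus is open and $G$-stable. By Lemma \ref{LemDegeneration} and Proposition \ref{PropSmooth}, $X$ is a smooth point, on the same component as some $\Lb$.

It remains to connect the points $\Lb$ inside the smooth locus. Suppose that $m,q>0$ in Notation \ref{NotThree}. Choose a line summand $\kk u\subseteq M$ and a plane summand $\langle s,t\rangle$, and replace the basis vector $u$ of $U_3$ by $u+\epsilon s$, for $\epsilon\in\kk$. All sums of the $U_i$ keep their dimensions, and $m$ drops for $\epsilon\ne0$. This is a curve of points $\Lb$ in the Hilbert scheme. We may therefore assume that $\min(m,q)=0$. By \eqref{EqDims}, the numbers $\dim L_J$ determine $q-m$, and then all the multiplicities in Notation \ref{NotThree}. So these remaining points form a single $G$-orbit.
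\end{proof}

\section{Stacking process and proof of Theorem \ref{ThmMurphy}}

In this section we turn a chain of cones in rank $r$ into one cone in rank $r+1$ with essentially the same deformations. We begin with a depth argument of a standard kind.

\begin{lemma}\label{LemGlue}
Let $X=X'\cup X''$ be a union of cones, and let $Z=X'\cap X''$.
\begin{enumerate}
\item If $\grade(I(Z),\kk[X'])\ge2$, every deformation $X_A$ contains a unique deformation $X'_A$ of $X'$.
\item If also $\grade(I(Z),\kk[X''])\ge2$, then $X_A=X'_A\cup X''_A$, and $X'_A\cap X''_A$ is a deformation of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak a=I(X'')$, and let $R_A$ be the coordinate ring of $X_A$. The kernel of $\kk[X]\to\kk[X']$ is killed by $\mathfrak a$. The hypothesis shows that this kernel is $H^0_{\mathfrak a}(\kk[X])$ and that $H^1_{\mathfrak a}(\kk[X])=0$. By induction on length, $H^1_{\mathfrak a}(R_A\otimes N)=0$ for every finite $A$-module $N$. So the functor $N\mapsto H^0_{\mathfrak a}(R_A\otimes N)$ is exact. Hence $H^0_{\mathfrak a}(R_A)$ is flat with special fiber $H^0_{\mathfrak a}(\kk[X])$, and $R_A/H^0_{\mathfrak a}(R_A)$ is a deformation of $\kk[X']$. Any other such quotient has no $\mathfrak a$-torsion, so it is a quotient of this one and equals it.

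For (2), apply Remark \ref{RemFamilies}(1) to the map from $R_A$ to the direct sum of the coordinate rings of $X'_A$ and $X''_A$.
\end{proof}

\begin{example}\label{ExTwoBoxes}
Consider a cone cut out in a box by $x\cdot(y_1,\dots,y_c)$, where $c\ge2$, $x$ is a coordinate on one factor, and the $y_j$ are coordinates on another. It is a union of two boxes. By Lemma \ref{LemGlue}(1), a deformation contains a unique deformation $x_A=0$ of the component $x=0$. The lifts of the $xy_j$ are then divisible by $x_A$. So every deformation is cut out in a box by $x_A\cdot(y_{1,A},\dots,y_{c,A})$, and its two constituent boxes are uniquely determined.
\end{example}

\begin{definition}[Stacking process]
Let $Y_1\subseteq\dots\subseteq Y_N$ be cones in $V$, and let $D_1\supseteq\dots\supseteq D_N$ be non-zero subspaces of a vector space $D$, each of codimension two in the previous one. Their \textbf{stacked cone} is $\bigcup_tY_t\times D_t\subseteq V\times D$.
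\end{definition}

\begin{prop}\label{PropStack}
Let $X$ be a stacked cone.
\begin{enumerate}
\item Stacking takes flat families of chains and flags to flat families. If all $Y_t$ are Cartwright--Sturmfels, so is $X$.
\item Suppose that $\grade(I(Y_t),\kk[Y_{t+1}])\ge2$ for all $t<N$. Then every deformation of $X$ is the stacked cone of a unique chain of deformations $Y_{1,A}\subseteq\dots\subseteq Y_{N,A}$ and a unique lift of the flag.
\end{enumerate}
\end{prop}

\begin{proof}
Choose coordinates on $D_1$ adapted to the flag. For a monomial $\mu$ in them, let $t(\mu)$ be the largest $t$ such that $\mu\ne0$ on $D_t$. Then
\begin{equation}\label{EqStack}
\kk[X]=\bigoplus_\mu\kk[Y_{t(\mu)}]\,\mu ,
\end{equation}
and the same formula holds locally on any base. This proves flatness. It also shows that $X$ has the Hilbert function of the stacked cone of the $Y_t^\circ$, which is a union of standard boxes.

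We prove (2) by induction on $N$. The case $N=1$ is Remark \ref{RemFamilies}(2). Let $X'=Y_1\times D_1$ and $X''=\bigcup_{t\ge2}Y_t\times D_t$. Their intersection is $Z=Y_1\times D_2$, whose ideal has grade two on $\kk[X']$. For $t\ge2$, the ideal $I(Y_1)$ contains $I(Y_{t-1})$, so it has grade at least two on $\kk[Y_t]$. By \eqref{EqStack}, $I(Z)$ has grade at least two on $\kk[X'']$.

Lemma \ref{LemGlue} now gives a unique decomposition $X_A=X'_A\cup X''_A$, with flat intersection $Z_A$. By induction, $X'_A=Y_{1,A}\times D_{1,A}$, and $X''_A$ is the stacked cone of some $Y_{t,A}$ and $D_{t,A}$ with $t\ge2$. The deformation $Z_A$ is a product contained in both. Comparing projections gives $Z_A=Y_{1,A}\times D_{2,A}$ and $D_{2,A}\subseteq D_{1,A}$. Let $z$ be a coordinate that is non-zero on $D_2$ and vanishes on $D_{3,A}$; if $N=2$, take $z=1$. Then $zI(Y_{2,A})\subseteq I(X''_A)\subseteq I(Z_A)$. Hence $Y_{1,A}\subseteq Y_{2,A}$.
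\end{proof}

The next example is a bigraded version of the classical non-reduced scheme of lines on a pair of hyperplanes.

\begin{example}[Nilpotents in rank three]\label{ExNonreduced}
Use coordinates $(x,s_0,s_1)$, $(y_1,y_2,t_0,t_1)$ and $(z_0,z_1,z_2)$ on $\PP^2\times\PP^3\times\PP^2$. Put $f=s_0t_1-s_1t_0$ and
$$I=x\,(y_1,y_2)+(z_1,z_2)(x,y_1,y_2,f).$$
This is the ideal of the stacked cone of $Y_1=\{x=y_1=y_2=f=0\}$ and $Y_2=\{xy_1=xy_2=0\}$. Both are Cartwright--Sturmfels. The sequence $x-y_1,\,f$ is regular on $\kk[Y_2]$, so Proposition \ref{PropStack} applies.

By Example \ref{ExTwoBoxes}, the deformations of $Y_2$ are given by smooth choices of coordinates. So are those of the flag, and those of the bilinear form $f$ up to scalars. After these choices, a deformation of $Y_1$ has equations
$$f=0,\qquad x=a_0s_0+a_1s_1,\qquad y_j=b_{j0}t_0+b_{j1}t_1 .$$
It lies in $Y_2$ exactly when both products $xy_j$ are multiples of $f$. Therefore the completed local ring of the Hilbert scheme at $I$ is a power series ring over
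$$\kk[[a,b]]\big/\big(a_0b_{j0},\ a_1b_{j1},\ a_0b_{j1}+a_1b_{j0}\ :\ j=1,2\big).$$
Here $a_0b_{11}\ne0$, while $(a_0b_{11})^2=-(a_0b_{10})(a_1b_{11})=0$.
\end{example}

\begin{notation}[Incidence schemes]\label{NotIncidence}
An \textbf{incidence scheme} $\cM$ over $\Z$ parameterizes distinct marked points and distinct marked lines in $\PP^2$, with all incidences and non-incidences prescribed, and with the first four points in general position. By Mn\"ev--Sturmfels universality, every singularity type occurs on an incidence scheme in which each line contains at least three marked points \cite[Theorem 3.1]{Vakil}, \cite{LV}. Those references fix the first four points, which only removes a factor $\mathrm{PGL}_3$.

We order the marked objects by $p<\ell$ when the point $p$ lies on the line $\ell$. A $\kk$-point of $\cM$ is then a collection of subspaces $B_v\subseteq B=\kk^3$, with $B_v\subseteq B_w$ if and only if $v\le w$.
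\end{notation}

\begin{proof}[Proof of Theorem \ref{ThmMurphy}]
By Example \ref{ExNonreduced} and Remark \ref{RemFamilies}(2), it remains to realize in rank four the singularity type of a given $\kk$-point $(B_v)$ of $\cM$.

Add a general line through each point that lies on no marked line. Also add a point and a line incident only to each other. These are smooth modifications of $\cM$. List all incidences $p_t<\ell_t$, for $1\le t\le N$, inserting the last added incidence between any two others. Consecutive incidences then have neither their point nor their line in common.

\emph{Step 1: rigid boxes.} Choose a two-dimensional space $K_v$ for each marked object, and put
$$C=\bigoplus_wK_w,\qquad C_v=\bigoplus_{w\ge v}K_w,\qquad \Lambda_v=B_v\times C_v,\qquad P=\bigoplus_wB_w\otimes K_w .$$
Then $B_v\otimes C_v\subseteq P$. We claim that the scheme of boxes $B'\times C'$ with $B'\otimes C'\subseteq P$ has zero tangent space at $\Lambda_v$. A tangent vector consists of a map $\alpha$ from $B_v$ to a complement, and maps $\gamma_w\colon C_v\to K_w$ for $w\not\ge v$, such that
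$$\alpha(b)\otimes c+\sum_{w\not\ge v} b\otimes\gamma_w(c)\in P\qquad(b\in B_v,\ c\in C_v).$$
The $K_v$-component gives $\alpha=0$. For $w\not\geq v$, the $K_w$-component gives $\gamma_w=0$, since $B_v\not\subseteq B_w$.

\emph{Step 2: the cone.} Choose coordinate subspaces $E_1\subset\dots\subset E_{2N+1}=E$, with $\dim E_1=\dim P^\perp$ and with steps of dimension two. Let $T\colon E\to(B\otimes C)^*$ be the coordinate projection to $E_1$, followed by an isomorphism onto $P^\perp$. We view $T$ as a trilinear form on $E\times B\times C$. Define
$$H_t=\{T=0\}\cap(E_{2t-1}\times B\times C),\qquad Z_t=\Lambda_{p_t}\cup\Lambda_{\ell_t},\qquad Y_t=H_t\cup(E_{2t}\times Z_t).$$
Here $H_t$ is defined for $t\le N+1$, and we set $Y_{N+1}=H_{N+1}$. Since $T$ vanishes on $E_{2t}\times Z_t$, we have $Y_t\subseteq H_{t+1}\subseteq Y_{t+1}$ and
\begin{equation}\label{EqMeet}
H_t\cap(E_{2t}\times Z_t)=E_{2t-1}\times Z_t .
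\end{equation}

The cone $Z_t$ has the form in Example \ref{ExTwoBoxes}, and it is a union of standard boxes for suitable flags. The cone $H_t$ has the Hilbert function of the union $H_t^\circ$ of the three standard boxes of codimension one in $E_{2t-1}\times B\times C$. This union contains $E_{2t-1}\times Z_t^\circ$, since $\dim B_{\ell_t}=2$. By \eqref{EqMeet}, $Y_t$ has the Hilbert function of $H_t^\circ\cup(E_{2t}\times Z_t^\circ)$. So $Y_t$ is Cartwright--Sturmfels.

The two coordinates of $E_{2t+1}$ that vanish on $E_{2t}$ belong to $I(Y_t)$. They form a regular sequence on $\kk[Y_{t+1}]$, because $Y_{t+1}$ is invariant under translation in these two directions. Thus Proposition \ref{PropStack} applies to the stacked cone
$$X=\bigcup_{t=1}^{N+1}Y_t\times D_t\subseteq E\times B\times C\times D .$$

\emph{Step 3: a family.} Regard $E,B,C,D$ as free $\Z$-modules. Let $\Sigma\to\cM$ parameterize the following additional data:
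\begin{itemize}
\item subbundles $C_v\subseteq C$ that locally have the form $\bigoplus_{w\ge v}K_w$, for some decomposition of $C$ into summands $K_w$ of rank two;
\item flags $E_\bullet$ and $D_\bullet$ with the dimensions above;
\item a trilinear form $T$, up to scalars, that vanishes on every $E_{2t}\times Z_t$ and is fiberwise non-zero on $E_1\times B\times C$.
\end{itemize}
The morphism $\Sigma\to\cM$ is smooth. The first choice is open in an iterated Grassmann bundle: choose independent $C_\ell$, and then $C_p\supseteq\bigoplus_{\ell>p}C_\ell$. For the third, note that for any set $Q$ of marked objects
$$\sum_{v\in Q}B_v\otimes C_v=\bigoplus_w\Big(\sum_{v\in Q,\ v\le w}B_v\Big)\otimes K_w .$$
Each inner sum is zero, a single $B_p$, or $B_w$, because two distinct points span their line. So the left side is a subbundle. After splitting the flag $E_\bullet$ locally, we see that $T$ ranges over an open subset of a projective bundle.

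The formulas of Step 2 define families over $\Sigma$. The families $H_t$ and $Z_t$ are flat, and so is $Y_t$, by \eqref{EqMeet}. Stacking gives a morphism $\Sigma\to\cH(X)$.

\emph{Step 4: the family is complete.} We show that every deformation $X_A$ comes from a unique $A$-point of $\Sigma$ lifting the given $\kk$-point. Proposition \ref{PropStack} gives a flag $D_{\bullet,A}$ and a chain $Y_{t,A}$. The cone $H_t$ is Cohen--Macaulay, and $Z_t$ has codimension at least three in $B\times C$. So Lemma \ref{LemGlue}(2) applies to \eqref{EqMeet}. With Remark \ref{RemFamilies}, it gives a unique decomposition
$$Y_{t,A}=H_{t,A}\cup(E_{2t,A}\times Z_{t,A}),$$
where $H_{t,A}$ is defined by a trilinear form $T_t$ on $E_{2t-1,A}\times B\times C$. The two pieces meet in a deformation of \eqref{EqMeet}, so $E_{2t-1,A}\subseteq E_{2t,A}$.

For $t<N$, no component of the reduced cone $Y_t$ lies in $E_{2t+2}\times Z_{t+1}$. For the components of $H_t$ this follows from dimensions in $B\times C$. For the other two it follows from our ordering of the incidences. Hence some element of $I(E_{2t+2,A}\times Z_{t+1,A})$ is a non-zero-divisor on $Y_{t,A}$. It multiplies $I(H_{t+1,A})$ into $I(Y_{t+1,A})\subseteq I(Y_{t,A})$. Therefore $Y_{t,A}\subseteq H_{t+1,A}$, and this also holds for $t=N$. It follows that the $E_{j,A}$ form a flag, that $T_A=T_{N+1}$ restricts to a unit multiple of each $T_t$, and that $T_A$ vanishes on $E_{2t,A}\times Z_{t,A}$.

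By Example \ref{ExTwoBoxes}, $Z_{t,A}$ is a union of two boxes $B_{p,t}\times C_{p,t}$ and $B_{\ell,t}\times C_{\ell,t}$, where $(p,\ell)=(p_t,\ell_t)$. They satisfy $B_{p,t}\subseteq B_{\ell,t}$ and $C_{\ell,t}\subseteq C_{p,t}$. The bilinear forms $T_A(E_{1,A})$ vanish on all these boxes. By Step 1, the $A$-scheme of boxes on which these forms vanish is unramified at $\Lambda_v$. It thus has at most one section through $\Lambda_v$, so $B_{v,t}\times C_{v,t}$ is independent of $t$. Since every incidence occurs in our list, we have recovered a unique $A$-point of $\Sigma$.

Thus $\Sigma\to\cH(X)$ is \'etale at the given point. As $\Sigma\to\cM$ is smooth, the theorem follows.
\end{proof}

\section{Subspace arrangements and proof of Theorem \ref{ThmPrimeMurphy}}

In this section we compare prime points with realization spaces of subspace arrangements. Let $U_1,\dots,U_s$ be subspaces spanning a $\kk$-vector space $E$. Their \textbf{realization space} $\cR$ is the $\Z$-scheme of $s$-tuples of subbundles of a trivial bundle of rank $\dim E$, such that each partial sum is a subbundle of rank $\dim\sum_{i\in J}U_i$.

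\begin{prop}\label{PropRealization}
Let $\dim M=3$, $W=M\oplus E$, $F_0=M$, and $F_i=M\oplus U_i$ for $i\ge1$. Put $X=X(F_0,\dots,F_s)$. The singularity type of $\cH(X)$ at $X$ is that of $\cR$ at $(U_i)$.
\end{prop}

\begin{proof}
Let $\Sigma$ parameterize the split injections $\iota_i\colon V_i^*\to W$ for which $F_0\subseteq F_i$ for all $i$, and all partial sums are subbundles of the given ranks. Passing to $W/F_0$ and choosing bases shows that $\Sigma$ and $\cR$ have the same singularity type.

Over $\Sigma$, the kernels of $\bigoplus_{i\in J}V_i^*\to W$ are subbundles. So the generators in Proposition \ref{PropKnown}(5) lift locally to the kernel of \eqref{EqMultiview}. A map of vector bundles whose fiberwise kernels lift has locally free cokernel. We thus obtain a morphism $\Sigma\to\cH(X)$.

To prove that it is smooth, we show that the data attached by Lemma \ref{LemRigid} to a deformation $X_A$ satisfy the conditions defining $\Sigma$. This suffices, because bases and scalars lift along a surjection $A\to A'$.

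Let $w,w'\in M$ be independent. The equation $w\otimes w'-w'\otimes w\in F_0\otimes F_i$ of $X$ lifts to a tensor $\tau\in F_{0,A}\otimes F_{i,A}$ with zero image in $\Sym^2W_A$. Apply $ab\mapsto a\otimes b+b\otimes a$, and project the first factor to $W_A/F_{i,A}$. This shows that $\tau$ maps to zero in $(W_A/F_{i,A})\otimes W_A$. Contracting the second factor of $\tau$ gives lifts of $w$ and $w'$ in $F_{0,A}\cap F_{i,A}$. Hence $F_{0,A}\subseteq F_{i,A}$.

We may now write $W_A=F_{0,A}\oplus E_A$ and $F_{i,A}=F_{0,A}\oplus U_{i,A}$. A relation $\sum_{i\in J}u_i=0$, with $u_i\in U_i$, gives the equation
$$\sum_{i\in J}w\otimes\dots\otimes u_i\otimes\dots\otimes w\ \in\ \bigotimes_{i\in J}F_i$$
of $X$. Lift it to an equation of $X_A$. Evaluate the variables of $F_{0,A}$ at an $A$-point where $w\equiv1$, and take the part of degree one in $E_A$. The result is a relation among the $U_{i,A}$ lifting the given one. So $\sum_{i\in J}U_{i,A}$ is a direct summand of the required rank.
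\end{proof}

\begin{prop}\label{PropTen}
The realization spaces of ten subspaces satisfy Murphy's law.
\end{prop}

\begin{proof}
Let $\cC$ be the scheme of endomorphisms $x_1,x_2,y_1,y_2$ of a free module $N$ of rank $n$, subject to $x_iy_j=y_jx_i$ for all $i,j$.

\emph{Step 1: from operators to subspaces.} We use the classical encoding of an operator by its graph. After adding scalars, we may assume that $0,1,x_1,x_2$ have pairwise invertible differences, and likewise $0,1,y_1,y_2$. In $E=N^4$, with components $a_{11},a_{12},a_{21},a_{22}$, put
$$P_x=\{a_{21}=xa_{11},\ a_{22}=xa_{12}\},\qquad Q_y=\{a_{12}=ya_{11},\ a_{22}=ya_{21}\}$$
for $x\in\{0,1,x_1,x_2\}$ and $y\in\{0,1,y_1,y_2\}$. Also put $P_\infty=\{a_{11}=a_{12}=0\}$ and $Q_\infty=\{a_{11}=a_{21}=0\}$. Two subspaces of the same family are complementary, and two of different families meet in rank $n$. These conditions determine the ranks of all partial sums.

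In any realization, the four intersections $P_a\cap Q_b$ with $a,b\in\{0,\infty\}$ decompose $E$. The subspaces $P_1$ and $Q_1$ identify the four summands compatibly. The other four subspaces then take the displayed form, and $P_x\cap Q_y$ has rank $n$ exactly when $xy=yx$. Hence the product of $\GL(E)$ with an open subset of $\cC$ is a $\GL(N)$-torsor over $\cR$. It suffices to prove Murphy's law for the schemes $\cC$.

\emph{Step 2: from incidences to operators.} Take a $\kk$-point $(B_v)$ of an incidence scheme $\cM$ in which each line contains at least three marked points. Adjoin a largest element $\infty$ to the poset, with $B_\infty=B$. Put
$$N_v=B_v\oplus\bigoplus_{w\le v}\kk e_w\ \subseteq\ N_\infty .$$
Let $x_1$ and $x_2$ vanish on $B$. Let $x_1e_w=c_we_w$, with distinct non-zero scalars $c_w$. Let $x_2e_p$ generate $B_p$ for a point $p$, and let $x_2e_w=\sum_{v<w}e_v$ for the other $w$. Then $N_v$ is a module over $\kk\langle x_1,x_2\rangle$, generated by $e_v$. On $N=\bigoplus_vN_v$, let $y_1$ act by distinct scalars on the summands. Let $y_2$ be the sum of the inclusions $N_v\to N_w$ for $v<w$. This is a point of $\cC$.

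Let $\Sigma\to\cM$ parameterize the following data:
\begin{itemize}
\item an operator $x_1$ that is scalar on $B$ and on each $e_w$;
\item an operator $x_2$ that is scalar on $B$ and satisfies $x_2e_w\in N_w$;
\item an operator $y_1$ that is scalar on each $N_v$;
\item a linear combination $y_2$ of the inclusions $N_v\to N_w$, for $v\le w$;
\item a basis of $N$.
\end{itemize}
This morphism is smooth. We show that $\Sigma\to\cC$ is also smooth at our point.

Consider an $A$-point of $\cC$ whose reduction to $A'$ comes from $\Sigma$. The generalized eigenspaces of $y_1$ give a decomposition $N_A=\bigoplus N_{v,A}$ into $A\langle x_1,x_2\rangle$-modules. Those of $x_1$ split each $N_{v,A}$ into a lift $B_{v,A}$ of $B_v$ and lifts of the lines $\kk e_w$. By Nakayama's lemma, a homomorphism $N_{v,A}\to N_{w,A}$ is determined on the line lifting $\kk e_v$, and it preserves generalized eigenspaces. So the module of such homomorphisms is zero unless $v\le w$. If $v\le w$, it is free of rank one, generated by the identity or by the component of $y_2$.

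Embed each $N_{v,A}$ in $N_{\infty,A}$ by a generator that lifts the given inclusion over $A'$. A composite of generators is a generator, so $N_{v,A}\subseteq N_{w,A}$ for $v\le w$. After lifting the given basis of $B$ and the vectors $e_w$, the $B_{v,A}$ form an $A$-point of $\cM$, and $y_1,y_2$ have the required form.

Finally, $x_iB_{p,A}\subseteq B_{p,A}\oplus Ae_p$ for each marked point $p$. So each $e_w$-component of $x_i|_{B_{\infty,A}}$ vanishes on three of the first four points, and is zero. Thus $x_i$ preserves $B_{\infty,A}$ and four points in general position, so it is scalar there. This gives the required lift to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPrimeMurphy}]
Multiview varieties have prime Cartwright--Sturmfels ideals. Propositions \ref{PropRealization} and \ref{PropTen} give the case $r=11$, and Remark \ref{RemFamilies}(2) gives the higher ranks.
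\end{proof}

\section{Future directions}

Theorem \ref{ThmMurphy} and the main theorem of \cite{RS} decide Murphy's law in every Picard rank but one.

\begin{question}
Do the Cartwright--Sturmfels Hilbert schemes of rank three satisfy Murphy's law?
\end{question}

We expect a negative answer. Our construction stores a configuration in a trilinear form. A chain of bigraded cones offers only bilinear forms, and a single bilinear form has no moduli.

For prime ideals, Theorems \ref{ThmPrime} and \ref{ThmPrimeMurphy} place the threshold between four and eleven.

\begin{question}
What is the smallest Picard rank in which Murphy's law holds at prime ideals? Is the Hilbert scheme reduced at every multiplicity-free variety in four factors?
\end{question}

\end{document}
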